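\documentclass[titlepage,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ut}{\widehat{u}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PS}{\mathcal{PS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Asymptotic energy and universal growth of localized waves with an arbitrary time-dependent propagation speed}
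\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy of nonzero compactly supported solutions to $u_{tt}=c(t)\Delta u$ in the whole space. The coefficient is only assumed to be measurable and to lie between two positive constants.

We prove that the energy either tends to infinity or converges in mean to a positive constant, and we give an exact formula that decides between the two cases and computes the constant. The energy is always bounded from below by the exponential of the quadratic oscillation of $c$, up to constants. Moreover, growth is universal: every such solution grows at least as fast as the most unstable Fourier mode in any bounded range of frequencies, up to a power of $t$.

As applications, we characterize exponential growth, we show that below Hirosawa's threshold a single coefficient forces all these solutions to grow at the maximal rate, and we find the optimal constant $\pi$ in a boundedness criterion that involves only the first derivative of $c$.
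\vspace{6ex}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L05, 35B40, 34B20.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
u_{tt}(t,x)-c(t)\Delta u(t,x)=0,\qquad t\geq 0,\quad x\in\re^d,
\label{eqn:wave}
\end{equation}
in any dimension $d\geq 1$, with a measurable coefficient such that
\begin{equation}
0<\Lambda_1\leq c(t)\leq\Lambda_2\qquad\forall t\geq 0.
\label{hp:hyp}
\end{equation}
By a solution we mean a real-valued distributional solution in
\[
C^0\left([0,+\infty),H^1(\re^d)\right)\cap C^1\left([0,+\infty),L^2(\re^d)\right).
\]

\paragraph{\textmd{\textit{Energy and generalized energy conservation}}}

Under (\ref{hp:hyp}) all the usual energies are equivalent. The one that obeys exact laws in the long run turns out to be
\begin{equation}
\E_u(t):=c(t)^{-1/2}\|u_t(t)\|_{L^2}^2+c(t)^{1/2}\|\nabla u(t)\|_{L^2}^2.
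\label{defn:energy}
\end{equation}
When $c$ is of class $C^1$, a direct differentiation gives
\begin{equation}
\left|\log\frac{\E_u(t)}{\E_u(0)}\right|\leq\int_0^t\frac{|c'(s)|}{2c(s)}\,ds\qquad\forall t\geq 0.
\label{est:gronwall}
\end{equation}
One speaks of \emph{generalized energy conservation} (GEC) when the left-hand side is bounded independently of $t$ and of the nonzero solution $u$. The problem is to understand the energy when the total variation of $c$ is infinite.

\paragraph{\textmd{\textit{Previous literature}}}

The classical results concern coefficients that satisfy
\begin{equation}
|c^{(k)}(t)|\leq C_k(1+t)^{-k\beta}\qquad\forall t\geq 0,\quad\forall k\in\{1,\ldots,m\}
\label{hp:der}
\end{equation}
for some integer $m\geq 2$. M.~Reissig and J.~Smith~\cite{RS} obtained GEC for $\beta=1$. F.~Hirosawa~\cite{Hir} added the stabilization condition
\begin{equation}
\int_0^t|c(s)-c_\infty|\,ds\leq C_0(1+t)^\alpha\qquad\forall t\geq 0.
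\label{hp:stab}
\end{equation}
For $\alpha\in(0,1)$ he bounded the energy by a multiple of $\exp(Ct^{\beta_m-\beta})$, where
\begin{equation}
\beta_m:=\alpha+\frac{1-\alpha}{m},
\label{defn:betam}
\end{equation}
so that GEC holds for $\beta\geq\beta_m$. Further sufficient conditions are in \cite{HW,BM,EFH}. Whether the second derivative is really needed is a recurring question, discussed for example in~\cite{HN}.

In the opposite direction, nonconstant periodic coefficients produce exponential growth~\cite{Borg,RY}. M.~Ghisi and M.~Gobbino~\cite{GG} determined the optimal growth rate for $m=2$ when $c-c_\infty$ is integrable. They also distinguished a \emph{weak failure} of GEC, where coefficient and solution change with the time of observation, from a \emph{strong failure}, where one solution of one equation attains the maximal rate along a sequence of times. In their construction the initial data are tailored to the coefficient.

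These results describe the worst behavior in a class of coefficients. They do not tell what a given coefficient does to a given wave. Conditions on the size of the oscillations are not expected to answer this question, because cancellations can keep the energy bounded far beyond the reach of such conditions; see~\cite{GG50} for the case of a finite time interval.

\paragraph{\textmd{\textit{Our contribution}}}

We consider \emph{every} coefficient that satisfies (\ref{hp:hyp}), and \emph{every} nonzero solution with compactly supported data. We call such solutions \emph{localized}. Their energy obeys three general laws.
\begin{itemize}
\item \emph{The energy has an asymptotic value} (Theorem~\ref{thm:limit}). A suitable time average of $\E_u$ is non-decreasing. Its limit $\E_\infty(u)\in(0,+\infty]$ is an explicit quadratic form in the data, built from the Weyl function of $c$. If $\E_\infty(u)$ is finite, the energy converges to it in mean. Otherwise the energy tends to infinity.

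\item \emph{Oscillations always amplify} (Theorem~\ref{thm:below}). We have $\E_u(t)\geq H_1\exp(H_2K(t))$, where $K(t)$ is the quadratic oscillation of $c$ up to time $t$ and the constants are the same for all coefficients satisfying (\ref{hp:hyp}). In particular, no modulation of the speed can drive the energy of a localized wave to zero.

\item \emph{Growth is universal} (Theorem~\ref{thm:universal}). If some Fourier mode of frequency $\lambda$ has been amplified by some factor before time $t$, then at time $t$ every localized solution has been amplified by the same factor, up to $(2+t)^{N(1+\lambda)}$. For smooth coefficients with bounded derivatives, every localized solution therefore grows like the squared norm of the solution operator, up to a factor $\exp(t^\ep)$.
\end{itemize}

These laws have concrete consequences. When $c'$ and $c''$ are bounded, all localized solutions have the same exponential growth rate, and this rate is positive exactly when the elementary bound (\ref{est:gronwall}) allows it. For all $m\geq 2$, $\alpha\in(0,1)$ and $\beta<\beta_m$, there is one coefficient for which Hirosawa's upper bound is attained, up to the constant in the exponent, by all localized solutions at all large times. Finally, for localized solutions the second derivative can be removed from the theorem of Reissig and Smith. If $c$ is convergent, the condition $\limsup t|c'(t)|/c(t)<\pi$ suffices, and $\pi$ is optimal.

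\paragraph{\textmd{\textit{Overview of the technique}}}

The classical approach estimates each frequency separately. We exploit instead the link between different frequencies that compact support creates.

The monotonicity comes from the dilation multiplier of C.~Morawetz~\cite{Mor}, which produces no derivative of $c$, together with the sharp propagation speed. To identify the limit we write the energy as a convex functional of a reflection coefficient. One inequality is then lower semicontinuity. For the other one we replace the future of $c$ by a step function, designed through the Schur algorithm.

For the estimates from below we use complex frequencies. A solution can be much smaller than the fastest mode only if its data are almost aligned with the contracting direction. This direction is described by a function that maps the upper half-plane into itself, while localized data are described by entire functions. The key step (Proposition~\ref{prop:contact}) shows that these two objects have a finite order of contact at each real point, uniformly with respect to $c$, even though the first one may have no regularity at the boundary.

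\paragraph{\textmd{\textit{A related problem}}}

If $t$ is read as a space variable, the equation for the Fourier components describes a string with density $c$, and our results have relatives in spectral theory. The boundedness of $K$ is equivalent to the condition by which R.~Bessonov and S.~Denisov \cite{BD1,BD2} characterized strings in the Szeg\H{o} class. The idea of detecting it at an imaginary frequency, used in Lemma~\ref{lemma:weyl}, comes from that theory. The formula for $\E_\infty(u)$ is akin to Kolmogorov's interpolation formula and to the Ces\`aro asymptotics of orthogonal polynomials and Krein systems \cite{MNT,Gub}; here no Szeg\H{o} condition is assumed. Corollary~\ref{cor:exp} is related to the characterization of Stahl--Totik regular Dirac operators by Ces\`aro decay~\cite{EGL}. Those papers do not address the energy of solutions to (\ref{eqn:wave}), whose initial vector depends on the spectral parameter.

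\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:statements} contains the statements. Section~\ref{sec:prelim} collects the tools at complex frequencies. We study the asymptotic energy in section~\ref{sec:limit}, the estimates from below in section~\ref{sec:below}, and the applications in section~\ref{sec:appl}.

\section{Statements}\label{sec:statements}

\subsection{Notation and definitions}

\begin{defn}[Coefficients and localized solutions]
We denote by $\PS(\Lambda_1,\Lambda_2)$ the set of measurable functions $c:[0,+\infty)\to\re$ that satisfy (\ref{hp:hyp}). A solution $u$ to (\ref{eqn:wave}) is \emph{localized} if its initial data $u_0:=u(0)$ and $u_1:=u_t(0)$ are not both zero and vanish outside a ball $B_R:=\{|x|\leq R\}$.
\end{defn}

If $c$ has locally bounded variation, all data in $H^1\times L^2$ generate a solution. For rougher coefficients our results apply whenever a solution exists.

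For $z\in\C$ we consider the system
\begin{equation}
p'(t)=z\,q(t),\qquad q'(t)=-z\,c(t)p(t),
\label{eqn:ode}
\end{equation}
and its fundamental matrix $T(t,z)$, with $T(0,z)$ equal to the identity. If a hat denotes the unitary Fourier transform, then
\begin{equation}
U(t,\xi):=\left(|\xi|\ut(t,\xi),\ut_t(t,\xi)\right)=T(t,|\xi|)\,U(0,\xi).
\label{defn:U}
\end{equation}
The maximal amplification up to time $t$ is measured by
\[
\G(t,\lambda):=\max_{0\leq s\leq t}\|T(s,\lambda)\|^2,\qquad\qquad\G(t):=\sup_{\lambda\geq 0}\G(t,\lambda).
\]
Thus $\E_u(t)\leq C\,\G(t)\,\E_u(0)$ for every solution, with $C$ depending only on $\Lambda_1$ and $\Lambda_2$.

\begin{defn}[Weyl function]\label{defn:weyl}
For $z$ in $\C_+:=\{\Im z>0\}$, let $w(z)$ be the unique number such that the solution to (\ref{eqn:ode}) with initial value $(1,w(z))$ is square integrable in $(0,+\infty)$.
\end{defn}

We recall in Lemma~\ref{lemma:weyl} why $w$ is a well-defined holomorphic map from $\C_+$ to $\C_+$. As such, it has a finite boundary value $w(\lambda)$ at almost every $\lambda\in\re$. For a constant coefficient we have $w\equiv i\sqrt{c}$.

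Finally, we introduce the distance travelled by the waves and the virial of a compactly supported pair,
\[
\tau(t):=\int_0^t\sqrt{c(s)}\,ds,\qquad
V(v_0,v_1):=-2\int_{\re^d}v_1\left(x\cdot\nabla v_0+\frac{d-1}{2}v_0\right)dx.
\]

\subsection{First result -- The asymptotic energy}

\begin{thm}[Monotonicity and exact limit]\label{thm:limit}
Let $c\in\PS(\Lambda_1,\Lambda_2)$, and let $u$ be a localized solution with data supported in $B_R$. Let us set
\[
\M_u(t):=\frac{1}{R+\tau(t)}\left(V(u_0,u_1)+\int_0^t\E_u(s)\sqrt{c(s)}\,ds\right),
\]
and
\begin{equation}
\E_\infty(u):=\int_{\re^d}\left(\frac{\big|\ut_1(\xi)-|\xi|\ut_0(\xi)\Re w(|\xi|)\big|^2}{\Im w(|\xi|)}+|\xi|^2|\ut_0(\xi)|^2\Im w(|\xi|)\right)d\xi,
\label{defn:Einfty}
\end{equation}
with the agreement that $\E_\infty(u)=+\infty$ if $\Im w$ vanishes on a subset of $(0,+\infty)$ of positive measure.

Then the following statements hold.
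\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item The function $\M_u$ is non-decreasing, and $\M_u(t)\leq\E_u(t)$ for every $t\geq 0$.
\item We have
\[
\liminf_{t\to+\infty}\E_u(t)=\lim_{t\to+\infty}\M_u(t)=\E_\infty(u)\in(0,+\infty].
\]
\item If $\E_\infty(u)=+\infty$, then $\E_u(t)\to+\infty$. Otherwise
\[
\lim_{t\to+\infty}\frac1t\int_0^t|\E_u(s)-\E_\infty(u)|\,ds=0.
\]
\end{enumerate}
\end{thm}

The proof also shows that (\ref{defn:Einfty}) is a conserved quantity: its value does not change if we compute it at time $t$, with the Weyl function of $c(t+\cdot)$. For constant $c$ it is the usual energy.

\subsection{Second result -- Estimates from below}

We define the \emph{quadratic oscillation} of $c$ as
\[
K(t):=\sum_{0\leq n\leq t-2}\ \int_n^{n+2}\!\!\int_n^{n+2}|c(r)-c(s)|^2\,dr\,ds,
\]
where $n$ ranges over integers.

\begin{thm}[Oscillations always amplify]\label{thm:below}
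Let $c\in\PS(\Lambda_1,\Lambda_2)$, and let $u$ be a localized solution. Then
\[
\E_u(t)\geq H_1\exp\left(H_2K(t)\right)\qquad\forall t\geq 0,
\]
where $H_2>0$ depends only on $\Lambda_1$, $\Lambda_2$, and $H_1>0$ depends only on $\Lambda_1$, $\Lambda_2$ and the initial data.
\end{thm}

\begin{thm}[Universality of growth]\label{thm:universal}
Let $c\in\PS(\Lambda_1,\Lambda_2)$, and let $u$ be a localized solution. Then
\begin{equation}
\E_u(t)\geq(2+t)^{-N(1+\lambda)}\,\G(t,\lambda)\qquad\forall t\geq 0,\quad\forall\lambda\geq 0,
\label{th:universal}
\end{equation}
where $N$ depends only on $\Lambda_1$, $\Lambda_2$ and the initial data.
\end{thm}

\begin{rmk}[Some stabilization is necessary]
If the energy of just one localized solution does not tend to infinity, then $K$ is bounded. Setting $c_1(t):=\int_t^{t+1}c(s)\,ds$, it follows that $c_1'$ and $c-c_1$ belong to $L^2((0,+\infty))$.
\end{rmk}

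\begin{ex}[Jumps never cancel]
Let $c$ alternate between two distinct values at an arbitrary sequence of times, with gaps at least~1, and let $n(t)$ be the number of jumps in $[0,t]$. Then $K(t)$ is comparable with $n(t)$ for large $t$, and each jump multiplies the energy by a bounded factor. Hence $\log\E_u(t)$ is comparable with $n(t)$ for every localized solution, however the times are chosen. In particular, Theorem~\ref{thm:below} is optimal up to the constants.
\end{ex}

\begin{ex}[Rapid decay is not enough]
For small $\ep>0$, let $c(t):=1-2\ep\sin(2t)-\ep^2\sin^4t$. The function $\sin t\cdot\exp(\ep\int_0^t\sin^2s\,ds)$ solves $v''+cv=0$. Hence for $\lambda$ close to~1 the matrix $T(\pi,\lambda)$ has a contracting real eigenvector $e(\lambda)$, smooth in $\lambda$. If $U(0,\xi)=\chi(|\xi|)e(|\xi|)$, with a cutoff $\chi$ supported near~1, the data are in the Schwartz class and the energy decays exponentially. A single eigenfunction gives a similar example in bounded domains.
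\end{ex}

\begin{rmk}[Scope of the estimate]
Some power of $t$ is necessary in (\ref{th:universal}), see Remark~\ref{rmk:pi}. The estimate is informative when $\log\G(t,\lambda)$ is much larger than $(1+\lambda)\log t$. It does not cover the examples of~\cite{GG}, where $c-c_\infty$ is integrable and hence $\log\G(t,\lambda)\leq C(1+\lambda)$.
\end{rmk}

\subsection{Some classical examples}

For smooth coefficients high frequencies are almost harmless, and Theorem~\ref{thm:universal} determines the growth of each localized solution up to a small error.

\begin{cor}[Smooth coefficients]\label{cor:smooth}
Let $c\in\PS(\Lambda_1,\Lambda_2)$ be of class $C^m$ and satisfy (\ref{hp:der}) with $m\geq 2$ and $\beta\geq 0$. Then for every localized solution there exists $H_3$ such that
\[
\left|\log\E_u(t)-\log\G(t)\right|\leq H_3\left(1+\int_0^t\frac{ds}{(1+s)^{m\beta}}\right)^{1/m}\log(2+t)\qquad\forall t\geq 0.
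\]
\end{cor}

The error is $O(\log t)$ if $\beta>1/m$. It is $O(t^\ep)$ for every $\ep>0$ if all derivatives of $c$ are bounded.

\begin{cor}[Characterization of exponential growth]\label{cor:exp}
Let $c\in\PS(\Lambda_1,\Lambda_2)$ be of class $C^2$, with $c'$ and $c''$ bounded. Then for every localized solution
\[
\limsup_{t\to+\infty}\frac{\log\E_u(t)}{t}=\limsup_{t\to+\infty}\frac{\log\G(t)}{t},
\]
and this number is positive if and only if
$\displaystyle\limsup_{t\to+\infty}\frac1t\int_0^t|c'(s)|\,ds>0$.
\end{cor}

\begin{cor}[Total failure below Hirosawa's threshold]\label{cor:failure}
Let $m\geq 2$, $\alpha\in(0,1)$ and $\beta<\beta_m$. Then there exist a smooth $c\in\PS(1/2,2)$ satisfying (\ref{hp:der}) and (\ref{hp:stab}), and positive constants $H_4$ and $H_5$, such that every localized solution satisfies
\[
\exp\left(H_4t^{\beta_m-\beta}\right)\leq\E_u(t)\leq\exp\left(H_5t^{\beta_m-\beta}\right)
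\]
for all sufficiently large $t$.
\end{cor}

The last result involves only the first derivative, through the quantity
\[
\kappa(c):=\limsup_{t\to+\infty}\frac{\tau(t)|c'(t)|}{c(t)^{3/2}}.
\]
When $c$ has a limit at infinity, this is just $\limsup t|c'(t)|/c(t)$.

\begin{thm}[The constant $\pi$]\label{thm:pi}
The following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item If $c\in\PS(\Lambda_1,\Lambda_2)$ is of class $C^1$ and $\kappa(c)<\pi$, then the energy of every localized solution converges to a finite positive limit.
\item For every $\kappa>\pi$ there exist a smooth positive coefficient $c$, with a positive limit at infinity and $\kappa(c)\leq\kappa$, and a localized solution whose energy tends to infinity.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:pi}
The construction for statement~(2) works for every $\kappa>0$, and gives a coefficient for which $\G(t,1)$ grows at least like a positive power of $t$. For $\kappa<\pi$ we thus obtain an equation without GEC in which all localized solutions have convergent energy.
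\end{rmk}

\section{Technical preliminaries}\label{sec:prelim}

Up to enlarging $[\Lambda_1,\Lambda_2]$, we assume that $\Lambda_1\Lambda_2=1$. Until the end of section~\ref{sec:below}, the letter $C$ denotes positive constants that depend only on $\Lambda_1$, $\Lambda_2$ and on the initial data, when these appear in the statement. They never depend on $c$, $t$ or the frequency.

\subsection{The system at complex frequencies}

The matrix $T(t,z)$ is entire in $z$, is real for real $z$, has determinant~1, and satisfies
\begin{equation}
\|T(t,z)T(s,z)^{-1}\|\leq\exp(C|z||t-s|).
\label{est:crude}
\end{equation}
Moreover, every solution to (\ref{eqn:ode}) satisfies
\begin{equation}
\left[\Im(q\overline{p})\right]'=-\Im z\cdot\left(c|p|^2+|q|^2\right).
\label{eqn:flux}
\end{equation}

\begin{lemma}\label{lemma:T}
For every $t\geq 0$, each entry $T_{jk}(t,\cdot)$ has exponential type at most $\tau(t)$, and
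\[
|T_{jk}(t,\lambda+iy)|\geq|T_{jk}(t,\lambda)|\qquad\forall\lambda,y\in\re.
\]
\end{lemma}

\begin{proof}
Let $t>0$. As in~\cite{DGCS}, we take a smooth positive function $\gamma$ and set $e:=\gamma|p|^2+|q|^2/\gamma$. Then
\[
e'\leq\left(\frac{|\gamma'|}{\gamma}+|z|\left(\gamma+\frac{c}{\gamma}\right)\right)e.
\]
Approximating $\sqrt c$ by $\gamma$, we can make $\int_0^t(\gamma+c/\gamma)$ arbitrarily close to $2\tau(t)$. This gives the type.

The columns of $T$ are solutions with real initial values. By (\ref{eqn:flux}), no entry vanishes when $z\notin\re$. Hadamard's theorem then represents each entry as $Az^ne^{Bz}\prod_k(1-z/x_k)e^{z/x_k}$, with $A$, $B$, $x_k$ real. The modulus of each factor does not decrease when we pass from $\lambda$ to $\lambda+iy$.
\end{proof}

Let $\W$ be the set of holomorphic maps $w:\C_+\to\C_+$ such that
\begin{equation}
w(iy)\in i\left[\Lambda_1^{1/2},\Lambda_2^{1/2}\right]\qquad\forall y>0.
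\label{defn:W}
\end{equation}
By Montel's theorem, $\W$ is compact for the locally uniform convergence. It is also invariant under $w\mapsto-1/w$. For $t\geq 0$ we set
\begin{equation}
(P_t(z),Q_t(z)):=T(t,z)^{-1}\left(1,i\sqrt{c(t)}\right),\qquad w_t(z):=\frac{Q_t(z)}{P_t(z)}.
\label{defn:PQ}
\end{equation}

\begin{lemma}\label{lemma:weyl}
Let $c\in\PS(\Lambda_1,\Lambda_2)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Every $w_t$ belongs to $\W$. The Weyl function $w$ is well defined, belongs to $\W$, and $w_t\to w$ locally uniformly in $\C_+$ as $t\to+\infty$.
\item For $\lambda\in\re$ and $y>0$ we have
\begin{gather*}
|P_t(\lambda+iy)|\geq|P_t(\lambda)|,\qquad|Q_t(\lambda+iy)|\geq|Q_t(\lambda)|,\\
\|T(t,\lambda)\|^2\leq C\left(|P_t(\lambda)|^2+|Q_t(\lambda)|^2\right).
\end{gather*}
\item There exists $H_2>0$, depending only on $\Lambda_1$ and $\Lambda_2$, such that
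\[
|P_t(iy)|^2\geq C^{-1}\exp\left(2y\tau(t)+H_2K(t)\right)\qquad\forall y\in[1,2].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\in\C_+$, and let $(p,q)$ be the solution that equals $(1,i\sqrt{c(t)})$ at time $t$, so that its initial value is $(P_t(z),Q_t(z))$. By (\ref{eqn:flux}) we have $\Im(q\overline p)>0$ in $[0,t]$. Thus $p$ and $q$ do not vanish there, and $\Im w_t(z)>0$. If $z=iy$, the function $\gamma:=q/(ip)$ satisfies
\begin{equation}
\gamma'=y(\gamma^2-c),\qquad\gamma(t)=\sqrt{c(t)},\qquad p'=-y\gamma p.
\label{eqn:riccati}
\end{equation}
Hence $\gamma$ is real, and going backward in time it cannot leave $[\Lambda_1^{1/2},\Lambda_2^{1/2}]$. This proves that $w_t\in\W$.

Again by (\ref{eqn:flux}), the solution with initial value $(1,w_t(z))$ satisfies
\[
\Im z\int_0^t\left(c|p|^2+|q|^2\right)ds\leq\Im w_t(z).
\]
Therefore every limit point of $w_t$ in $\W$ yields a square integrable solution. Two such solutions are proportional, since their determinant is both constant and integrable. So the limit point is unique, and it is the function of Definition~\ref{defn:weyl}.

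(2) We have $P_t=T_{22}-i\sqrt{c(t)}\,T_{12}$, whence
\[
|P_t|^2=|T_{22}|^2+c(t)|T_{12}|^2-2\sqrt{c(t)}\Im\left(T_{22}\overline{T_{12}}\right).
\]
The last term, with its sign, vanishes on $\re$ and is non-negative in $\C_+$ by (\ref{eqn:flux}). The same holds for $-Q_t=T_{21}-i\sqrt{c(t)}\,T_{11}$. We conclude by Lemma~\ref{lemma:T}.

(3) From (\ref{eqn:riccati}) we obtain $P_t(iy)=\exp(y\int_0^t\gamma)$ and
\[
2y\gamma=2y\sqrt c+y\frac{(\gamma-\sqrt c)^2}{\gamma}+(\log\gamma)'.
\]
Setting $e:=|\gamma-\sqrt c|$, it follows that
\[
\log|P_t(iy)|^2\geq 2y\tau(t)+\Lambda_2^{-1/2}\int_0^te^2\,ds-C.
\]
Since $|\gamma'|\leq Ce$, for $r$ and $s$ in $I:=[n,n+2]\subseteq[0,t]$ we have
\[
|c(r)-c(s)|\leq C\left(e(r)+e(s)+\int_Ie\right).
\]
We square, integrate, and sum over $n$, and we obtain $K(t)\leq C\int_0^te^2$.
\end{proof}

\subsection{Consequences of compact support}

\begin{lemma}\label{lemma:data}
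Let $(u_0,u_1)\in H^1\times L^2$ be a nonzero pair supported in $B_R$, and let $R_1:=R+d+1$. Then there exists a pair $Y=(a,b)\not\equiv 0$ of entire functions, real on $\re$, such that
\begin{equation}
|Y(z)|\leq\frac{C}{1+|z|}\exp(R_1|\Im z|)\qquad\forall z\in\C,
\label{est:Y}
\end{equation}
and with the following property. If $c\in\PS(\Lambda_1,\Lambda_2)$ and $u$ is a solution with these data, then
\begin{equation}
|T(t,z)Y(z)|^2\leq C\min\left\{1+t,\frac1y\right\}e^{2y(\tau(t)+R_1)}\,\E_u(t)
\label{est:PW}
\end{equation}
for every $t\geq 0$ and every $z$ with $y:=\Im z\geq 0$. The same bound holds for $|P_t(z)b(z)-Q_t(z)a(z)|^2$.
\end{lemma}

\begin{proof}
Since the data are nonzero, there exists a bounded complex function $\chi$ on the unit sphere such that the entire function
\[
Y_1(z):=\int_{S^{d-1}}\left(z\,\ut_0(z\omega),\ut_1(z\omega)\right)\chi(\omega)\,d\omega
\]
has nonzero real part at some real point. We set
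\[
Y(z):=\frac{(\sin z)^{d+1}}{z^2}\cdot\frac{Y_1(z)+\overline{Y_1(\overline z)}}{2}.
\]
Then (\ref{est:Y}) follows from $|\ut_j(z\omega)|\leq Ce^{R|\Im z|}$.

For real $\lambda$, the vector $T(t,\lambda)Y_1(\lambda)$ is given by the same integral as $Y_1(\lambda)$, with $u(t)$ and $u_t(t)$ in place of the data. Since $T(t,\lambda)$ is real and $(\sin\lambda)^{2d+2}\lambda^{-4}\leq|\lambda|^{d-1}$, the Cauchy--Schwarz inequality and polar coordinates give
\[
\int_\re|T(t,\lambda)Y(\lambda)|^2\,d\lambda\leq C\,\E_u(t).
\]
The function $T(t,\cdot)Y$ has exponential type at most $\ell:=\tau(t)+R_1$. By the Paley--Wiener theorem it is the Fourier transform of a function supported in $[-\ell,\ell]$, and hence
\[
|T(t,z)Y(z)|^2\leq C\,\E_u(t)\int_{-\ell}^{\ell}e^{2ys}\,ds.
\]
This proves (\ref{est:PW}). Finally, since $\det T=1$, the quantity $P_tb-Q_ta$ is the determinant of the two vectors $(1,i\sqrt{c(t)})$ and $T(t,z)Y(z)$.
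\end{proof}

The next lemma says that localized data cannot point in the contracting direction at all frequencies.

\begin{lemma}\label{lemma:nondeg}
Let $(a,b)\not\equiv 0$ be a pair of entire functions, real on $\re$. Let $g:=a$ if $a\not\equiv 0$, and $g:=b$ otherwise. Then there exists $\delta>0$ such that
\[
\max_{1\leq y\leq 2}\big|g(iy)\left(b(iy)-w(iy)a(iy)\right)\big|\geq\delta\qquad\forall w\in\W.
\]
\end{lemma}

\begin{proof}
Otherwise, by compactness and analytic continuation, $b\equiv wa$ for some $w\in\W$. Then $a\not\equiv 0$ and $w=b/a$. The limit of $b/a$ at the origin is real or infinite, and this contradicts (\ref{defn:W}).
\end{proof}

\section{The asymptotic energy (proof of Theorem~\ref{thm:limit})}\label{sec:limit}

\subsection{Proof of statement~(1)}

\paragraph{\textmd{\textit{Propagation speed}}}

The functions $T_{11}(t,z)$ and $T_{12}(t,z)/z$ are entire and even. By (\ref{defn:U}) and Lemma~\ref{lemma:T}, the function $\ut(t,\cdot)\in L^2$ extends to an entire function on $\C^d$, bounded by $C_\ep\exp((R+\tau(t)+\ep)|\zeta|)$ for every $\ep>0$. We apply the Paley--Wiener theorem on almost every line parallel to a unit vector $\omega$, and we find that $u(t)$ vanishes for $|x\cdot\omega|>R+\tau(t)$. Thus $u(t)$, and consequently $u_t(t)$, are supported in $B_{R+\tau(t)}$.

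\paragraph{\textmd{\textit{Virial identity}}}

Let $V(t):=V(u(t),u_t(t))$. If $u$ is smooth in $x$, integration by parts gives
\begin{align*}
V'(t)&=-2\int u_t\left(x\cdot\nabla u_t+\frac{d-1}{2}u_t\right)dx-2c(t)\int\Delta u\left(x\cdot\nabla u+\frac{d-1}{2}u\right)dx\\
&=\|u_t\|^2+c(t)\|\nabla u\|^2=\sqrt{c(t)}\,\E_u(t).
\end{align*}
The integrated form of this identity extends to all localized solutions by mollification in $x$. Therefore
\begin{equation}
\M_u(t)=\frac{V(t)}{R+\tau(t)}\qquad\forall t\geq 0.
\label{eqn:M=V}
\end{equation}
Another integration by parts shows that
\[
\left\|x\cdot\nabla u+\frac{d-1}{2}u\right\|^2=\|x\cdot\nabla u\|^2-\frac{d^2-1}{4}\|u\|^2\leq(R+\tau(t))^2\|\nabla u\|^2.
\]
Hence $\M_u(t)\leq 2\|u_t\|\|\nabla u\|\leq\E_u(t)$. Finally, $\M_u$ is locally Lipschitz continuous and
\[
\M_u'(t)=\frac{\sqrt{c(t)}}{R+\tau(t)}\left(\E_u(t)-\M_u(t)\right)\geq 0
\]
almost everywhere.\qed

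\subsection{The energy as a convex functional}

For $\omega\in\C_+$ and $(p,q)\in\C^2$ we set
\begin{equation}
\Phi_\omega(p,q):=\frac{|q-p\Re\omega|^2}{\Im\omega}+|p|^2\Im\omega.
\label{defn:Phi}
\end{equation}
This is the sum of the values of $\Phi_\omega$ at the real part and at the imaginary part of $(p,q)$. For real $(p,q)$ it equals $|\psi_1q-\psi_2p|^2/\Im(\psi_2\overline{\psi_1})$, where $(\psi_1,\psi_2)$ is any nonzero multiple of $(1,\omega)$. Numerator and denominator are preserved when a matrix $S\in SL_2(\re)$ acts on both vectors. Thus
\begin{equation}
\Phi_{\omega'}(S(p,q))=\Phi_\omega(p,q)\qquad\text{if $S(1,\omega)$ is a multiple of $(1,\omega')$.}
\label{eqn:invariance}
\end{equation}

In terms of the \emph{reflection coefficient} $f:=(i-\omega)/(i+\omega)$, for real $(p,q)$ we have
\begin{equation}
\Phi_\omega(p,q)=\frac{|(1+f)q-i(1-f)p|^2}{1-|f|^2}.
\label{eqn:Phi-f}
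\end{equation}
This is a convex function of $f$ in the unit disc, because $(v,s)\mapsto|v|^2/s$ is convex and non-increasing in $s>0$.

Given a pair $(v_0,v_1)$ and a measurable function $f$ with $|f|<1$ almost everywhere in $(0,+\infty)$, we set
\[
J(f;v_0,v_1):=\int_{\re^d}\Phi_{\omega(|\xi|)}\left(|\xi|\widehat v_0(\xi),\widehat v_1(\xi)\right)d\xi,\qquad\omega:=i\,\frac{1-f}{1+f}.
\]
We have $\E_u(t)=\int\Phi_{i\sqrt{c(t)}}(U(t,\xi))\,d\xi$. Hence, if $f_t$ is the reflection coefficient of $w_t$, from (\ref{defn:PQ}) and (\ref{eqn:invariance}) we obtain
\begin{equation}
\E_u(t)=J(f_t;u_0,u_1)\qquad\forall t\geq 0.
\label{eqn:E=J}
\end{equation}

\begin{prop}[The virial is controlled by every possible future]\label{prop:future}
Let $(v_0,v_1)\in H^1\times L^2$ be a real pair supported in $B_\rho$. Let $f$ be holomorphic in $\C_+$ and real on the imaginary axis, with $|f|<1$ in $\C_+$ and almost everywhere in $(0,+\infty)$. Then
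\begin{equation}
V(v_0,v_1)\leq\rho\,J(f;v_0,v_1).
\label{th:future}
\end{equation}
\end{prop}

\begin{proof}
We enlarge the class of admissible $f$ in three steps. By dominated convergence, (\ref{th:future}) passes to almost everywhere limits of functions that take their values in a fixed disc of radius less than~1.

\emph{Step functions.} Let $h>0$ and $r_0,\ldots,r_n\in(-1,1)$. Let us set $\varphi_{n+1}:=0$ and
\begin{equation}
\varphi_k(\zeta):=\frac{r_k+\zeta\varphi_{k+1}(\zeta)}{1+r_k\zeta\varphi_{k+1}(\zeta)}\qquad k=n,\ldots,0.
\label{eqn:schur}
\end{equation}
We claim that (\ref{th:future}) holds for $f(z)=\varphi_0(e^{2ihz})$.

We define positive numbers $\gamma_k$ by $\gamma_{-1}:=1$ and $r_k=(\gamma_{k-1}-\gamma_k)/(\gamma_{k-1}+\gamma_k)$. We consider the coefficient that equals $\gamma_k^2$ on consecutive intervals $I_k$ starting from $t=0$, where $I_k$ has length $h/\gamma_k$ for $k<n$ and $I_n$ is a half-line. Let $(p,q)$ be the solution to (\ref{eqn:ode}) that equals $(1,i\gamma_n)$ at some time $t$ inside $I_n$, and let
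\[
g_k:=\frac{i\gamma_kp-q}{i\gamma_kp+q}.
\]
Then $g_n=0$ in $I_n$. In $I_k$ the function $g_k(s)$ is a multiple of $\exp(-2iz\gamma_ks)$, so for $k<n$ its value at the left endpoint is $e^{2ihz}$ times its value at the right endpoint. Moreover $g_{k-1}=(r_k+g_k)/(1+r_kg_k)$. It follows that $f_t(z)=g_{-1}(0)=\varphi_0(e^{2ihz})$.

Let $v$ be the solution with this coefficient and data $(v_0,v_1)$. Statement~(1) and (\ref{eqn:E=J}) do not involve the values of $\Lambda_1$ and $\Lambda_2$, and they give
\[
\frac{V(v_0,v_1)}{\rho}=\M_v(0)\leq\M_v(t)\leq\E_v(t)=J(f;v_0,v_1).
\]

\emph{Periodic reflection coefficients.} Let $\varphi$ be holomorphic near the closed unit disc and real on the real axis, with $|\varphi|<1$. The Schur algorithm, namely (\ref{eqn:schur}) solved for $\varphi_{k+1}$ with $\varphi_0=\varphi$ and $r_k=\varphi_k(0)$, produces a sequence $r_k\in(-1,1)$. By Geronimus' theorem, these are the Verblunsky coefficients of the measure on the circle with density $\Re[(1+\zeta\varphi)/(1-\zeta\varphi)]$. Baxter's theorem states that a strictly positive density with absolutely convergent Fourier series has summable Verblunsky coefficients (see \cite[Chapters~3 and~5]{Simon} for both results). Thus $\sum|r_k|<+\infty$.

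Let $\varphi^{[n]}$ be the function built in the first step from $r_0,\ldots,r_n$. For $|\zeta|\leq 1$, the maps in (\ref{eqn:schur}) do not increase the hyperbolic distance of the disc. Hence the hyperbolic distance between $\varphi^{[n]}(\zeta)$ and $\varphi^{[n-1]}(\zeta)$ is at most the one between $r_n$ and~0. So the functions $\varphi^{[n]}$ stay in a disc of radius less than~1 and converge uniformly. The limit is $\varphi$, since $\varphi^{[n]}$ and $\varphi$ have the same Taylor polynomial of order $n$. This proves (\ref{th:future}) for $f(z)=\varphi(e^{2ihz})$.

\emph{General case.} For $\theta\in(0,1)$ and $\ep>0$, we apply the previous step to
\[
\varphi(\zeta):=\theta f\left(i\ep+i\,\frac{1-\zeta}{2h}\right).
\]
As $h\to 0^+$ we have $\varphi(e^{2ih\lambda})\to\theta f(\lambda+i\ep)$ for every real $\lambda$. Letting then $\ep\to 0^+$, we obtain (\ref{th:future}) for $\theta f$. By convexity
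\[
J(\theta f;v_0,v_1)\leq\theta J(f;v_0,v_1)+(1-\theta)\left(\|\nabla v_0\|^2+\|v_1\|^2\right),
\]
and we let $\theta\to 1^-$.
\end{proof}

\subsection{Proof of statements~(2) and~(3)}

Let $L$ be the limit of $\M_u$. Since $\M_u\leq\E_u$, we have $L\leq\liminf\E_u$. The opposite inequality holds because $L$ is a limit of averages of $\E_u$. It remains to prove that $L=\E_\infty(u)$, which is clearly positive. Let $f$ be the reflection coefficient of the Weyl function $w$.

\paragraph{\textmd{\textit{Estimate from above}}}

We can assume that $\E_\infty(u)$ is finite, so that $\Im w>0$ almost everywhere in $(0,+\infty)$. Let $\widetilde w\in\W$ be the Weyl function of $c(t+\cdot)$, and let $\widetilde f$ be its reflection coefficient. By definition, $T(t,z)(1,w(z))$ is a multiple of $(1,\widetilde w(z))$ for $z\in\C_+$, and hence for almost every real $z$. Thus $\Im\widetilde w>0$ almost everywhere in $(0,+\infty)$. From (\ref{eqn:M=V}), Proposition~\ref{prop:future} with $\rho=R+\tau(t)$, and (\ref{eqn:invariance}), we obtain
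\[
\M_u(t)\leq J(\widetilde f;u(t),u_t(t))=J(f;u_0,u_1)=\E_\infty(u).
\]

\paragraph{\textmd{\textit{Estimate from below}}}

Let $J_\ep$ be the functional obtained from $J(\,\cdot\,;u_0,u_1)$ by replacing the denominator of (\ref{eqn:Phi-f}) with $1+\ep-|f|^2$, both for the real and for the imaginary part of $U(0,\xi)$. It is convex on the closed unit ball of $L^\infty(\re)$, and continuous for the almost everywhere convergence.

By Lemma~\ref{lemma:weyl} we have $f_t\to f$ in $\C_+$. These functions are the Poisson integrals of their boundary values, and Poisson kernels span a dense subspace of $L^1(\re)$. Hence $f_t\to f$ weakly* in $L^\infty(\re)$. By Mazur's lemma in $L^2(\re,(1+\lambda^2)^{-1}d\lambda)$ and (\ref{eqn:E=J}), we deduce that
\[
J_\ep(f)\leq\liminf_{t\to+\infty}J_\ep(f_t)\leq\liminf_{t\to+\infty}\E_u(t)=L.
\]
If $\Im w>0$ almost everywhere in $(0,+\infty)$, monotone convergence as $\ep\to0^+$ gives $\E_\infty(u)\leq L$.

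Assume now that $w$ is real on a set $Z\subseteq(0,+\infty)$ of positive measure. If $L$ were finite, the numerators in $J_\ep(f)$ would vanish almost everywhere in $\{|\xi|\in Z\}$, where the denominator is $\ep$. This means that $\ut_1(\xi)=w(|\xi|)|\xi|\ut_0(\xi)$ there. Since $w$ is real on $Z$, the functions constructed in Lemma~\ref{lemma:data} would satisfy $b=wa$ almost everywhere in $Z$. The function
\[
e^{iR_1z}\left[(1+f(z))b(z)-i(1-f(z))a(z)\right]
\]
is bounded and holomorphic in $\C_+$, and it would have zero boundary values on a set of positive measure. So it would vanish identically, against Lemma~\ref{lemma:nondeg}. Hence $L=+\infty=\E_\infty(u)$.

\paragraph{\textmd{\textit{Convergence in mean}}}

If $L$ is finite, the negative part of $\E_u-L$ tends to zero, and so does the average of $\E_u-L$ on $[0,t]$ with weight $\sqrt c$. Hence also the weighted average of $|\E_u-L|$ tends to zero. By (\ref{hp:hyp}), this proves statement~(3).\qed

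\section{Estimates from below (proof of Theorems~\ref{thm:below} and~\ref{thm:universal})}\label{sec:below}

In this section $(a,b)$ is the pair given by Lemma~\ref{lemma:data}.

\subsection{Proof of Theorem~\ref{thm:below}}

By Lemma~\ref{lemma:nondeg} applied to $w_t$, for every $t\geq 0$ there exists $y\in[1,2]$ such that $|(b-w_ta)(iy)|\geq C^{-1}$. From Lemma~\ref{lemma:data} we deduce that
\[
|P_t(iy)|^2\leq C\,|(P_tb-Q_ta)(iy)|^2\leq Ce^{2y\tau(t)}\,\E_u(t).
\]
When we compare this with statement~(3) of Lemma~\ref{lemma:weyl}, the factors $e^{2y\tau(t)}$ cancel and the conclusion follows.\qed

\subsection{Finite order of contact}

To prove Theorem~\ref{thm:universal} we repeat this argument at a distance of order $1/t$ from the real point $\lambda$. Thus we need a lower bound for $b-w_ta$ there. A general bounded holomorphic function can be exponentially small in $t$ at that distance. The positivity of $\Im w_t$ rules this out.

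\begin{prop}[Finite order of contact]\label{prop:contact}
Let $(a,b)\not\equiv 0$ be a pair of entire functions, real on $\re$, that satisfies (\ref{est:Y}). Then there exist $N_0\geq 1$ and $t_0\geq 1$ with the following property. For every $w\in\W$, $\lambda\geq 0$ and $t\geq t_0$, setting $n:=\lceil N_0(1+\lambda)\rceil$, there exists $y\in(0,n/t]$ such that
\[
|(b-wa)(\lambda+iy)|\geq t^{-3n}.
\]
\end{prop}

\begin{proof}
Let $g$ and $\delta$ be as in Lemma~\ref{lemma:nondeg}. We extend $w$ to the lower half-plane by $w(\overline z)=\overline{w(z)}$, and we set
\[
F:=g(b-wa)=gb-a^2w.
\]
Then $|F(\overline z)|=|F(z)|$, and there exists $z_*\in i[1,2]$ with $|F(z_*)|\geq\delta$.

\emph{Splitting of $F$.} Since $\Re w(i)=0$, the Herglotz representation reads
\[
w(z)=Bz+\int_\re\frac{1+xz}{x-z}\,d\mu(x),
\]
where $B\geq 0$, $\mu$ is a positive measure, and $B+\mu(\re)=\Im w(i)\leq\Lambda_2^{1/2}$. By (\ref{est:Y}), the positive measure $d\nu:=a(x)^2(1+x^2)\,d\mu$ is finite. We can write
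\begin{equation}
F(z)=H(z)-\int_\re\frac{d\nu(x)}{x-z},
\label{eqn:split}
\end{equation}
where
\[
H(z):=g(z)b(z)-Bz\,a(z)^2-\int_\re\frac{a(z)^2(1+xz)-a(x)^2(1+x^2)}{x-z}\,d\mu(x).
\]
For each $x$ the last integrand is entire in $z$. Since $(1+xz)/(x-z)=z+(1+z^2)/(x-z)$, it is bounded by $Ce^{C|z|}$ when $|z-x|\geq 1$. By the maximum principle, a bound of the same form holds when $|z-x|\leq 1$. Therefore $H$ is entire and
\begin{equation}
|H(z)|\leq Ce^{C|z|}\qquad\forall z\in\C,
\label{est:H}
\end{equation}
with $C$ independent of $w$.

\emph{Choice of the nodes.} Let $\rho:=1+\lambda$. We fix $N_0\geq 1$ below, and we require that $t_0\geq 8(N_0+1)$, so that $\rho\leq n$ and $n/t\leq\rho/8$. We consider the $2n$ points
\[
z_j:=\lambda+\frac{i}{t}\left(j-\frac12\right),\qquad j=1-n,\ldots,n,
\]
and the polynomial $\Pi(z):=\prod_j(z-z_j)$. The nodes come in conjugate pairs, and hence $\Pi>0$ on $\re$. Distinguishing the cases $\lambda\leq 1$ and $\lambda>1$, we see that
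\begin{equation}
\frac12\leq|z_*-z_j|\leq 3\rho,\qquad|z_j|\leq 2\rho,\qquad|z_*|\leq 2\rho.
\label{est:nodes}
\end{equation}
Since the nodes are equally spaced,
\[
\Sigma:=\sum_j\frac{1}{|\Pi'(z_j)|}=\sum_{k=0}^{2n-1}\frac{t^{2n-1}}{k!\,(2n-1-k)!}=\frac{(2t)^{2n-1}}{(2n-1)!}.
\]

\emph{Two divided differences.} Let us consider the linear functionals
\[
D(\phi):=\sum_j\frac{\phi(z_j)}{\Pi'(z_j)},\qquad
D_*(\phi):=\frac{\phi(z_*)}{\Pi(z_*)}+\sum_j\frac{\phi(z_j)}{\Pi'(z_j)(z_j-z_*)}.
\]
By the residue theorem, $2\pi iD(H)$ and $2\pi iD_*(H)$ are the integrals of $H(z)/\Pi(z)$ and $H(z)/(\Pi(z)(z-z_*))$ over the circle $|z|=8\rho$. From (\ref{est:H}) and (\ref{est:nodes}) we obtain
\begin{equation}
|D(H)|+|D_*(H)|\leq e^{\Gamma\rho}(6\rho)^{-2n},
\label{est:DH}
\end{equation}
where $\Gamma$ is independent of $w$, $\lambda$, $t$ and $N_0$.

If $\phi(z)=1/(x-z)$, partial fractions give $D(\phi)=1/\Pi(x)$ and $D_*(\phi)=1/(\Pi(x)(x-z_*))$. Now we use (\ref{eqn:split}), the positivity of $\nu$ and $\Pi$, and the inequality $|x-z_*|\geq 1$. We find that
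\[
|D_*(H)-D_*(F)|=\left|\int_\re\frac{d\nu(x)}{\Pi(x)(x-z_*)}\right|\leq\int_\re\frac{d\nu(x)}{\Pi(x)}=D(H)-D(F),
\]
and therefore
\begin{equation}
|D_*(F)|\leq|D(H)|+|D_*(H)|+|D(F)|.
\label{est:DF}
\end{equation}

\emph{Conclusion.} Let $\ep:=\max_j|F(z_j)|$. Then $|D(F)|\leq\ep\Sigma$ and $|F(z_*)/\Pi(z_*)|\leq|D_*(F)|+2\ep\Sigma$. Since $|\Pi(z_*)|\leq(3\rho)^{2n}$, estimates (\ref{est:DH}) and (\ref{est:DF}) yield
\[
\delta\leq|F(z_*)|\leq e^{\Gamma\rho}4^{-n}+3\ep\,(3\rho)^{2n}\frac{(2t)^{2n-1}}{(2n-1)!}.
\]
We choose $N_0$ so large that the first term is at most $\delta/2$ for every $\rho\geq 1$. Since $\rho^{2n}\leq n^{2n}\leq C^n(2n-1)!$, we deduce that $\ep\geq(Ct)^{-2n}$. By symmetry, the maximum $\ep$ is attained at a node $z_j\in\C_+$. There we have $|g(z_j)|\leq C^n$ by (\ref{est:Y}), and hence $|(b-wa)(z_j)|\geq(Ct)^{-2n}$ with a larger $C$. It is now enough to take $t_0\geq C^2$.
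\end{proof}

\subsection{From Proposition~\ref{prop:contact} to Theorem~\ref{thm:universal}}

Let $t\geq t_0$, and let $y\leq n/t$ be given by Proposition~\ref{prop:contact} with $w:=w_t$. From statement~(2) of Lemma~\ref{lemma:weyl} and Lemma~\ref{lemma:data} we obtain
\[
|P_t(\lambda)|^2\leq|P_t(\lambda+iy)|^2\leq t^{6n}\,|(P_tb-Q_ta)(\lambda+iy)|^2\leq Ct^{6n+1}e^{Cn}\,\E_u(t).
\]
Next we apply the proposition to the pair $(-b,a)$ and to $-1/w_t\in\W$. Since $Q_t(a-b/w_t)=Q_ta-P_tb$, we get a bound of the same form for $|Q_t(\lambda)|^2$. Thus, for $t$ larger than a constant,
\begin{equation}
\|T(t,\lambda)\|^2\leq(2+t)^{C(1+\lambda)}\,\E_u(t)\qquad\forall\lambda\geq 0.
\label{est:T<E}
\end{equation}
For bounded $t$, both (\ref{est:T<E}) and (\ref{th:universal}) follow from (\ref{est:crude}) and the inequality $\E_u\geq H_1$ of Theorem~\ref{thm:below}.

It remains to take earlier times into account. For $t\geq 1$, from (\ref{est:crude}) and (\ref{est:T<E}) we have
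\[
\G(t,\lambda)\leq e^{C\lambda}\int_0^t\|T(s,\lambda)\|^2\,ds\leq(2+t)^{C(1+\lambda)}\int_0^t\E_u(s)\,ds.
\]
Since $\M_u(t)\leq\E_u(t)$ and $\E_u(t)\geq H_1$, we also have
\[
\Lambda_1^{1/2}\int_0^t\E_u(s)\,ds\leq(R+\tau(t))\,\E_u(t)+|V(u_0,u_1)|\leq C(1+t)\,\E_u(t).
\]
The last two estimates imply (\ref{th:universal}).\qed

\section{Applications (proof of the corollaries and of Theorem~\ref{thm:pi})}\label{sec:appl}

From now on, constants may also depend on the coefficient.

\subsection{Proof of Corollaries~\ref{cor:smooth} and~\ref{cor:exp}}

\paragraph{\textmd{\textit{Large frequencies}}}

Let $G(t):=\int_0^t(1+s)^{-m\beta}\,ds$. We claim that there exists $\lambda_0\geq 1$ such that
\begin{equation}
\log\G(t,\lambda)\leq C+C\lambda^{1-m}G(t)\qquad\forall t\geq 0,\quad\forall\lambda\geq\lambda_0.
\label{est:high}
\end{equation}
Estimates of this kind are classical (see \cite{Hir,GG50}), and we include a short proof. Let $\omega:=\sum_{k=0}^{m-1}\lambda^{-k}\omega_k(t)$, where
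\[
\omega_0:=i\sqrt c,\qquad 2\omega_0\omega_{k+1}:=-\omega_k'-\sum_{j=1}^k\omega_j\omega_{k+1-j}.
\]
By induction, $|\omega_k^{(j)}(t)|\leq C(1+t)^{-(k+j)\beta}$ for $k+j\leq m$. Hence for large $\lambda$ the values of $\omega$ lie in a fixed compact subset of $\C_+$, and $r:=\omega'+\lambda(c+\omega^2)$ satisfies $|r|\leq C\lambda^{1-m}(1+t)^{-m\beta}$. For a real solution to (\ref{eqn:ode}) with $z=\lambda$ we have
\[
(q-\omega p)'=-\lambda\omega(q-\omega p)-rp,\qquad(\Im\omega)'=-2\lambda\Re\omega\Im\omega+\Im r.
\]
Thus the logarithmic derivative of $\Phi_\omega(p,q)=|q-\omega p|^2/\Im\omega$ is bounded by $C|r|$. This proves (\ref{est:high}).

\paragraph{\textmd{\textit{Comparison with the maximal amplification}}}

Let $\lambda_1:=\lambda_0(1+G(t))^{1/m}$. For $\lambda\geq\lambda_1$, from (\ref{est:high}) and $\E_u\geq H_1$ we obtain $\log\G(t,\lambda)\leq\log\E_u(t)+C\lambda_1$. For $\lambda\leq\lambda_1$, Theorem~\ref{thm:universal} gives $\log\G(t,\lambda)\leq\log\E_u(t)+2N\lambda_1\log(2+t)$. Since $\E_u(t)\leq C\G(t)$, Corollary~\ref{cor:smooth} follows.

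\paragraph{\textmd{\textit{Exponential growth}}}

The equality in Corollary~\ref{cor:exp} follows from the case $m=2$ and $\beta=0$. If the average of $|c'|$ tends to zero, the common rate is zero by (\ref{est:gronwall}).

Conversely, let $c_I$ be the mean of $c$ on $I=[n,n+2]$. By interpolation,
\[
\|c'\|_{L^2(I)}^2\leq C\|c-c_I\|_{L^2(I)}\|c-c_I\|_{H^2(I)}\leq C\left(\int_I\int_I|c(r)-c(s)|^2\,dr\,ds\right)^{1/2}.
\]
H\"older's inequality then gives $\int_0^t|c'|\leq Ct^{3/4}K(t)^{1/4}+C$. If the average of $|c'|$ does not tend to zero, it follows that $\limsup K(t)/t>0$, and we conclude by Theorem~\ref{thm:below}.\qed

\subsection{Proof of Corollary~\ref{cor:failure}}

We use the resonant building block of~\cite{DGCS}, as in~\cite{GG}. Thanks to Theorem~\ref{thm:universal}, we do not need to construct any initial datum.

Let $\sigma:=\beta_m-\beta>0$, and let $\theta\geq 0$ be a smooth function with compact support in $(1,2)$ and integral~1. For $L=2^j$ with $j\geq j_0$, and $t\in[L,2L]$, we set
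\[
\lambda:=L^{\sigma-\alpha},\qquad\ep(t):=L^{\alpha-1}\theta(t/L),
\]
and
\[
c(t):=1-2\ep(t)\sin(2\lambda t)-\frac{\ep'(t)}{\lambda}\sin^2(\lambda t)-\ep(t)^2\sin^4(\lambda t).
\]
We also set $c:=1$ in $[0,2^{j_0}]$. The function $c$ is smooth. Since $\lambda L\geq 1$, in $[L,2L]$ we have
\[
|(c-1)^{(k)}|\leq CL^{\alpha-1}\lambda^k=CL^{-(1-\alpha)(1-k/m)-k\beta}\qquad\forall k\in\{0,\ldots,m\}.
\]
Hence $c\in\PS(1/2,2)$ if $j_0$ is large, and (\ref{hp:der}) and (\ref{hp:stab}) hold with $c_\infty=1$. Moreover $\int_0^t|c'|\leq Ct^\sigma$, so that the estimate from above follows from (\ref{est:gronwall}).

A direct computation shows that in $[L,2L]$ the function
\[
v(t):=\sin(\lambda t)\exp\left(\lambda\int_L^t\ep(s)\sin^2(\lambda s)\,ds\right)
\]
solves $v''+\lambda^2cv=0$. Since $\ep$ vanishes at the endpoints, between $L$ and $2L$ the logarithm of $|(\lambda v,v')|$ increases by
\[
\lambda\int_L^{2L}\ep(s)\sin^2(\lambda s)\,ds=\frac{L^\sigma}{2}+\frac14\int_L^{2L}\ep'(s)\sin(2\lambda s)\,ds\geq\frac{L^\sigma}{2}-C.
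\]
A matrix in $SL_2(\re)$ has the same norm as its inverse, and therefore
\[
\G(2L,\lambda)\geq\|T(2L,\lambda)T(L,\lambda)^{-1}\|\geq\exp\left(L^\sigma/2-C\right).
\]
For $t\in[2L,4L]$, Theorem~\ref{thm:universal} now gives
\[
\log\E_u(t)\geq\frac{L^\sigma}{2}-C-N\left(1+L^{\sigma-\alpha}\right)\log(2+4L).
\]
Since $\alpha>0$, for large $L$ the right-hand side is at least $L^\sigma/4\geq 4^{-1-\sigma}t^\sigma$.\qed

\subsection{Proof of Theorem~\ref{thm:pi}}

\paragraph{\textmd{\textit{Polar coordinates}}}

We use polar coordinates, as was done for oscillating dampings in~\cite{GGres}. The mean value $2/\pi$ of $|\cos|$ enters as in the bounds of~\cite{AE} for embedded eigenvalues.

We take $s=\tau(t)$ as the new time, with derivatives denoted by a dot, and we set $\eta(s):=c'(t)/(4c(t)^{3/2})$. If $(p,q)$ is a nonzero real solution to (\ref{eqn:ode}) with $z=\lambda>0$, then $Z:=c^{-1/4}q+ic^{1/4}p=\rho e^{i\theta}$ satisfies
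\begin{equation}
\dot Z=i\lambda Z-\eta\overline Z,\qquad\frac{\dot\rho}{\rho}=-\eta\cos(2\theta),\qquad\dot\theta=\lambda+\eta\sin(2\theta).
\label{eqn:polar}
\end{equation}
Assume that $|\eta(s)|\leq k/s$ for $s\geq s_1>0$. Let $h$ be continuous and $\pi$-periodic with zero mean, and let $h_1$ be an antiderivative of $h$, which is bounded. Since $\lambda h(\theta)=\frac{d}{ds}h_1(\theta)-h(\theta)\eta\sin(2\theta)$, an integration by parts gives
\begin{equation}
\left|\int_{s_1}^{s_2}\frac{h(\theta(s))}{s}\,ds\right|\leq\frac{C}{\lambda s_1}\qquad\forall s_2\geq s_1,
\label{est:average}
\end{equation}
where $C$ depends only on $h$ and $k$.

\paragraph{\textmd{\textit{Proof of statement~(1)}}}

There exist $k\in(0,\pi/4)$ and $s_0\geq 1$ such that $|\eta(s)|\leq k/s$ for $s\geq s_0$. Let $\nu:=2k/\pi<1/2$. We claim that
\begin{equation}
\rho(s)\leq Cs^\nu\rho(0)\qquad\forall s\geq s_0,\quad\forall\lambda>0.
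\label{est:rho}
\end{equation}
Up to the time $s_1:=\max\{s_0,1/\lambda\}$ the ratio $\rho(s)/\rho(0)$ is bounded, by (\ref{eqn:polar}) if $s_1=s_0$ and by (\ref{est:crude}) otherwise. After that time we have $\dot\rho/\rho\leq k|\cos(2\theta)|/s$, and we apply (\ref{est:average}) with $h(\theta)=|\cos(2\theta)|-2/\pi$. This proves (\ref{est:rho}).

Next we show that few frequencies can be amplified at a given time. Let $L\geq s_0$ and $s\in[L,2L]$. The function $A:=e^{-i\lambda s}Z$ solves $\dot A=-\eta e^{-2i\lambda s}\overline A$. By iteration we obtain
\[
|\rho(s)-\rho(L)|\leq|A(s)-A(L)|\leq\rho(L)\,\Psi(\lambda),\qquad\Psi:=\sum_{n\geq 1}|I_n|,
\]
where
\[
I_n(\lambda):=\int_{L<r_1<\cdots<r_n<s}\eta(r_1)\cdots\eta(r_n)\,e^{-2i\lambda(r_n-r_{n-1}+\cdots\pm r_1)}\,dr_1\cdots dr_n.
\]
Plancherel's theorem in $r_1$ and Minkowski's inequality in the other variables give
\[
\|\Psi\|_{L^2(\re)}\leq\sqrt\pi\,\|\eta\|_{L^2((L,2L))}\sum_{n\geq 1}\frac{\|\eta\|_{L^1((L,2L))}^{n-1}}{(n-1)!}\leq CL^{-1/2}.
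\]

Since the data have compact support, the Fourier transforms of $\nabla u_0$ and $u_1$ belong to $H^1(\re^d)$. Every $\phi\in H^1(\re^d)$ satisfies $\int_{|\xi|=\lambda}|\phi|^2\leq 2\|\phi\|\|\nabla\phi\|$, as one sees by integrating along outgoing rays. Hence $\int_{|\xi|=\lambda}|U(0,\xi)|^2$ is bounded independently of $\lambda$.

We apply the previous estimates to the real and imaginary parts of $U(\cdot,\xi)$. The energy is the integral of the sum of the two corresponding functions $\rho^2$. Regarding $\E_u$ as a function of $s$, the triangle inequality gives
\[
\left|\E_u(s)^{1/2}-\E_u(L)^{1/2}\right|\leq CL^\nu\|\Psi\|_{L^2(\re)}\leq CL^{\nu-1/2}\qquad\forall s\in[L,2L].
\]
The right-hand side is summable over dyadic values of $L$, and hence the energy converges. The limit is positive by Theorem~\ref{thm:below}.

\paragraph{\textmd{\textit{Proof of statement~(2)}}}

Let $k:=\kappa/4$. By mollifying the sign of $\cos(2\theta)$, we find a smooth $\pi$-periodic function $g$, with $|g|\leq 1$ and zero mean, such that
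\[
\nu:=\frac{k}{\pi}\int_0^\pi g(\theta)\cos(2\theta)\,d\theta
\]
is as close as we wish to $2k/\pi$. Since $\kappa>\pi$, we can assume that $\nu>1/2$. Let $\theta$ be the solution to
\[
\dot\theta=1-\frac{k}{1+s}\,g(\theta)\sin(2\theta),\qquad\theta(0)=0,
\]
and let $\eta(s):=-kg(\theta(s))/(1+s)$. By (\ref{est:average}), the integral of $\eta$ over $(0,+\infty)$ converges. Therefore the relations $c=\exp(4\int_0^s\eta)$ and $dt=c^{-1/2}ds$ define a smooth positive coefficient, with a positive limit and $\kappa(c)\leq\kappa$.

By construction, $\theta$ is the angle in (\ref{eqn:polar}) for $\lambda=1$ and initial value $(p,q)=(0,1)$. Applying (\ref{est:average}) with $h(\theta)=kg(\theta)\cos(2\theta)-\nu$, we obtain $\log\rho(s)=\nu\log s+O(1)$. Thus $|T(t,1)(0,1)|\geq C^{-1}t^\nu$ for large $t$.

Let $u_0:=0$, and let $u_1$ be a smooth radial function with compact support whose Fourier transform does not vanish on the unit sphere. In Lemma~\ref{lemma:data} we can take $\chi\equiv 1$, and then $Y(1)$ is a nonzero multiple of $(0,1)$. From (\ref{est:PW}) with $z=1$ we conclude that $\E_u(t)\geq C^{-1}t^{2\nu-1}\to+\infty$.\qed

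\end{document}
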